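\documentclass[reqno,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\Jet}{\operatorname{Jet}}
\newcommand{\eps}{\varepsilon}
\newcommand{\claim}[1]{\medskip\noindent\textit{#1}}

\title[Triangular mappings of type $2^\infty$]{Infinitely smooth triangular mappings of type $2^\infty$ with positive entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An interval mapping whose periods are all powers of two has zero topological entropy. For triangular mappings of the square this has been known since the 1990's to fail in every finite class of smoothness. We prove that it fails in class $\mathcal C^\infty$. Our examples are polynomial in the base variable, have no flat critical points and have arbitrarily large entropy. They are limits of mappings with zero entropy and finitely many periodic points. On the three-dimensional cube we give real-analytic examples.
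\end{abstract}

\maketitle

\section{Introduction}

A continuous self-mapping of a product of compact intervals is \emph{triangular} if its $i$-th component depends only on the first $i$ variables. On the square this means that
$$F(x,y)=(f(x),g(x,y)).$$
A mapping is of \emph{type} $2^\infty$ if the least periods of its periodic points are exactly $1,2,4,8,\dots$. We study the following problem.

\medskip
\noindent\textbf{Regularity Problem.} \emph{Can a triangular mapping of type $2^\infty$ with positive topological entropy be of class $\mathcal C^\infty$? Can it be real-analytic?}
\medskip

On the interval, the entropy is positive if and only if some period is not a power of two \cite{BF,Mi}. Kloeden \cite{Kl} proved that the periods of a triangular mapping, in any dimension, obey Sharkovskii's ordering, so it was natural to expect the same criterion for these mappings. Kolyada \cite{Ko} disproved this with a continuous mapping of the square. Continuous examples with infinite entropy were given in \cite{AKS}, and Balibrea, Esquembre and Linero \cite{BEL} constructed a $\mathcal C^k$ example for each finite $k$. We are not aware of any $\mathcal C^\infty$ example in the literature. For other differences between triangular mappings and interval mappings, see \cite{FPS} and the survey \cite{Ef}.

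\subsection{Main results}
Let $I=[-1,1]$ and $f_\mu(x)=1-\mu x^2$. Let $f=f_{\mu_\infty}$ be the Feigenbaum polynomial: $\mu_\infty=1.401\ldots$ is the limit of the superattracting parameters in the first period-doubling cascade.

\begin{thmx}\label{thm:A}
For every $H>0$ there exist a compact interval $L$, polynomials $\tau$ and $A$, an integer $q$, and a $\mathcal C^\infty$ mapping $\phi\colon L\to L$ with only non-degenerate critical points, such that
\begin{equation}\label{eq:F}
F(x,y)=\big(f(x),\ \tau(x)+A(x)\,\phi^q(y)\big)
\end{equation}
maps $I\times L$ into itself and has the following properties:
\begin{itemize}
\item $F$ has exactly one cycle of period $2^n$ for each $n\geq0$, and no other cycles;
\item all of these cycles are hyperbolic;
\item $\htop(F)>H$.
\end{itemize}
For any finite $k\geq1$, one can instead take $\phi$ to be $\mathcal C^k$ and piecewise polynomial, with finitely many pieces.
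\end{thmx}

Here $\phi^q$ denotes the $q$-th iterate of $\phi$. In Kolyada's example the fibre mapping is made constant over each periodic point of the base, so it oscillates infinitely often as a function of $x$; see the account in \cite[Section 4]{BR}. The mapping \eqref{eq:F} has no such oscillation. Its Jacobian vanishes only on finitely many lines, and to finite order. The last assertion of the theorem gives semialgebraic examples of class $\mathcal C^k$.

These mappings lie on the boundary of the set of mappings with simple dynamics.

\begin{thmx}\label{thm:B}
The mapping in Theorem~\ref{thm:A} can be chosen so that there are $\mu_i\to\mu_\infty$ and $d_i\to0$ for which each mapping
$$(x,y)\mapsto\big(f_{\mu_i}(x),\ d_i+\tau(x)+A(x)\,\phi^q(y)\big)$$
of $I\times L$ has zero entropy and finitely many periodic points, all hyperbolic.
\end{thmx}

So the entropy can jump from zero to an arbitrarily large value at a mapping whose cycles form a single hyperbolic cascade. No jump of this kind is possible for interval mappings \cite{Mi} or for $\mathcal C^2$ diffeomorphisms of surfaces \cite{Ka}, where entropy is approximated by horseshoes.

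With one more variable, a different and much shorter argument gives analytic examples.

\begin{thmx}\label{thm:C}
For every $H>0$ there is a triangular mapping of $I\times[0,1]^2$, given by rational functions with no poles on this cube, which is of type $2^\infty$ and has entropy greater than $H$.
\end{thmx}

Adding constant components gives examples in all higher dimensions. Thus the smooth question has a positive answer in every dimension at least two, and the analytic question in every dimension at least three. We do not settle the analytic question on the square. The remark at the end of Section~\ref{sec:parameter} explains where our argument needs a non-analytic $\phi$.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects the facts about $f$ that we need. We use its self-similarity to separate, on a logarithmic scale, the distances from the critical point to the Cantor attractor $K$ from the distances to the cycles.

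In Section~\ref{sec:family} we fix $A$ and $\phi$, and regard $\tau$ as a parameter. The polynomial $A$ vanishes to high order at $0$. So for small $x$, the fibre over $x$ is mapped to a short interval just above $\tau(x)$, at a distance which records $|x|$. In Section~\ref{sec:parameter} we choose $\tau$ so that this interval is stretched back to a definite size when $x$ is on the critical orbit, but falls into a contracting trap when $x$ is the point of a cycle nearest to $0$. The theorems are proved in Section~\ref{sec:proofs}.

The main difficulty is that the orbit of the collapsed fibre $x=0$, which guides all these intervals, itself passes close to that fibre infinitely often. After each passage we let it repeat an initial piece of itself, and we determine the parameter inductively. This is the idea of the bound periods of Benedicks and Carleson \cite{BC}. Prescribing the itinerary of a critical orbit in order to control nearby open sets is also a feature of the construction of Colli and Vargas \cite{CV}. We use no results from these two papers.

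\subsection{Standing assumptions}
Constants are chosen in the following order.
\begin{itemize}
\item The numbers $\sigma$, $a$ and $\eps$ depend only on $f$.
\item The even integer $m$ is large in terms of these. It determines $A$ and $\phi$.
\item The integer $q\geq8$ is as large as required in terms of $m$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}
We write $|T|$ for the length of an interval $T$. For $j\geq1$, let $v(j)$ be the exponent of the largest power of two dividing $j$. Then
\begin{equation}\label{eq:v}
v(j)+1\leq j\qquad\text{and}\qquad\sum_{i=1}^j(v(i)+1)\leq2j.
\end{equation}
Put $c_j=f^j(0)$, $r_n=|c_{2^n}|$ and $J_n=[-r_n,r_n]$. A point of $J_n\setminus J_{n+1}$ has \emph{level} $n$, and $0$ has level $\infty$.

\subsection{Background in dynamics}
The following description of $f$ is classical; see \cite{CE} and \cite[Chapters II, III and VI]{dMvS}.

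\begin{thm}\label{thm:feig}
For every $n\geq0$ the following hold.
\begin{enumerate}
\item The intervals $f^i(J_n)$, $0\leq i<2^n$, are pairwise disjoint, and $J_n$ contains both $f^{2^n}(J_n)$ and $J_{n+1}$. The unions $\bigcup_i f^i(J_n)$ decrease to $K=\omega(0)$, and their lengths decay exponentially in $n$.
\item The renormalization $\mathcal R^nf(x)=f^{2^n}(c_{2^n}x)/c_{2^n}$ is even, and on $[0,1]$ it decreases strictly from $1$ to $-r_{n+1}/r_n$.
\item $f|_I$ has exactly one cycle $P_n$ of period $2^n$. It is hyperbolic repelling and meets $J_n$ in one point, $p_n$.
\end{enumerate}
The $\omega$-limit set of any point of $I$ is $K$ or one of the $P_n$.
\end{thm}

In particular $c_j$ lies in $K$ and has level $v(j)$. We write $X$ for the compact set $K\cup\bigcup_nP_n$.

\begin{thm}[\cite{Su,McM}]\label{thm:univ}
The sequence $\mathcal R^nf$ converges uniformly on $I$, at an exponential rate, to a real-analytic mapping $f_*$. The number $\sigma=-f_*(1)$ lies in $(0,1)$, and $f_*(f_*(\sigma x))=-\sigma f_*(x)$.
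\end{thm}

It follows that $r_n/\sigma^n$ has a finite positive limit.

\subsection{Separating the cycles from the attractor}

\begin{lem}\label{lem:psi}
There are $a,\eps>0$ with $a+8\eps\leq1$, and a polynomial $\psi$ with $\psi(0)=0$ and $0<|\psi|\leq1$ on $I\setminus\{0\}$, such that the following holds for all $n\geq0$. The point $p_n$ has level $n$,
$$\sigma^{n+1-4\eps}\leq|\psi(p_n)|\leq\sigma^{n+a+4\eps},$$
and every other $x\in X$ of level $n$ satisfies $\sigma^{n+a}\leq|\psi(x)|\leq\sigma^n$.
\end{lem}

\begin{proof}
Let $b_n=r_n\,\mathcal R^nf(r_{n+1}/r_n)$. Since $f^{2^n}(J_{n+1})$ is disjoint from $J_{n+1}$, we have $b_n>r_{n+1}$, and $b_n\leq|x|\leq r_n$ on $f^{2^n}(J_{n+1})$. The fixed point of the decreasing mapping $\mathcal R^nf|_{[0,1]}$ is $|p_n|/r_n$. Hence
$$r_{n+1}<|p_n|<b_n<r_n.$$
The cycles $P_k$ with $k<n$ do not meet $J_n$. The set $K$ and the cycles with $k>n$ lie in the orbit of $J_{n+1}$. So every $x\in X\setminus\{p_n\}$ of level $n$ lies in $f^{2^n}(J_{n+1})$.

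We have $b_n/r_n\to b_*:=f_*(\sigma)\geq\sigma$. Equality is impossible, because $f_*(b_*)=\sigma^2$. As $f_*$ is analytic and non-constant, it is strictly decreasing on $[0,1]$. So $|p_n|/r_n$ tends to its fixed point $p_*$ there, and $\sigma<p_*<b_*<1$. Write $b_*=\sigma^{a_0}$ and $p_*=\sigma^{a_1}$, and put
$$\eps=\tfrac15\min\{a_1-a_0,\,1-a_1\},\qquad a=a_0+\eps.$$
Let $\chi$ be the homeomorphism of $[0,1]$ which takes $|p_n|,b_n,r_n$ to $p_*\sigma^n,b_*\sigma^n,\sigma^n$ and is affine in between. Then $\chi(|x|)/|x|$ extends to a positive continuous function on $I$. By the Weierstrass theorem there is a polynomial $\psi$ with $\sigma^\eps\chi(|x|)\leq|\psi(x)|\leq\chi(|x|)$ on $I$. It has the required properties.
\end{proof}

\section{A family of triangular mappings}\label{sec:family}

\subsection{The definition of the family}
Put $A=\psi^m$ and $\Lambda=\sigma^{-m}$. For $x\in X\setminus\{p_n\}$ of level $n$, Lemma~\ref{lem:psi} gives
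\begin{equation}\label{eq:A}
\Lambda^{-n-a}\leq A(x)\leq\Lambda^{-n},\qquad
\Lambda^{-n-1+4\eps}\leq A(p_n)\leq\Lambda^{-n-a-4\eps}.
\end{equation}

Let $\kappa=1.001$. A \emph{grid interval} is a non-degenerate closed subinterval of $[\Lambda^{-\eps},\Lambda^a]$ whose endpoints are integer powers of $\kappa$. Divide $Y=[1,2]$ into \emph{cells} of equal length $\ell$, one for each pair $(G,w)$, where $G$ is a grid interval and $w\in\{1/\Lambda,2/\Lambda\}$. Since $\ell$ is comparable to $m^{-2}$, we can fix $m$ so that
\begin{equation}\label{eq:m}
\ell\leq\tfrac18,\qquad\Lambda^a\geq3,\qquad\Lambda^{-\eps}\leq\frac{\ell}{1000m}.
\end{equation}
In the cell $[\zeta,\zeta+\ell]$ labelled $(G,w)$ we mark three disjoint intervals,
$$[\zeta+w,\zeta+2w],\qquad[\zeta+3w,\zeta+\ell/4],\qquad[\zeta+\ell/2,\zeta+3\ell/4],$$
called its \emph{narrow lap}, its \emph{gap} and its \emph{wide lap}. The \emph{trap} $Z$ is the union of $[0,1]$ and all the gaps.

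Put $\phi_-=\Lambda^{-2\eps}$, $\phi_+=\Lambda^{a+\eps}$ and $L=[0,4+\phi_+]$. Let $\phi\colon L\to[\phi_-,\phi_+]$ be any $\mathcal C^1$ mapping such that
\begin{itemize}
\item on each of the two laps of the cell labelled $(G,w)$, $\phi$ is increasing and affine, with image $G$;
\item on $Z$ we have $\phi\leq2\phi_-$ and $|\phi'|\leq\frac14$.
\end{itemize}
Then $\phi(Z)\subset Z$. These conditions involve finitely many disjoint closed intervals. So $\phi$ can be taken $\mathcal C^\infty$ with only non-degenerate critical points, or $\mathcal C^k$ and piecewise polynomial.

Let $\mathcal P$ be the space of real polynomials of degree less than $m$, normed by the sum of the absolute values of the coefficients. For $\tau\in\mathcal P$, let $F_\tau$ be the mapping \eqref{eq:F}. If $\tau(I)\subset[\frac12,3]$, then $F_\tau$ maps $I\times L$ into itself. We assume this whenever we iterate $F_\tau$.

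It is convenient to apply $\phi$ one step at a time. Put $B_x(y)=\tau(x)+A(x)y$. The \emph{slow orbit of $z$ over $x$} is the sequence
$$z_0=z,\qquad z_k=\phi(z_{k-1})\ \text{ if }q\nmid k,\qquad z_{jq}=B_{f^j(x)}(\phi(z_{jq-1})).$$
Thus $F_\tau^j(f(x),z)=(f^{j+1}(x),z_{jq})$, and $(z_{jq+k})_{k\geq0}$ is a slow orbit over $f^j(x)$.

\subsection{Stages and returns}
Define times $k_n$ as follows, starting from $k_0=0$. If $q\nmid k_n+1$, we call the stage $n$ \emph{free} and put $k_{n+1}=k_n+1$. If $k_n+1=jq$, we call it a \emph{return}, and put
$$k_{n+1}=jq+k_{v+1},\qquad\text{where }v=v(j).$$
At a return, $j$ and $v$ will always have this meaning. All stages $n<q-1$ are free.

\begin{lem}\label{lem:times}
The sequence $k_n$ is well defined and $k_n\leq2n$. At a return, $v<n$.
\end{lem}

\begin{proof}
Suppose that $k_i\leq2i$ for $i\leq n$, and let $M=\lfloor(2n+1)/q\rfloor$. By \eqref{eq:v}, $v(j)+1\leq M\leq n$ for $1\leq j\leq M$. So $k_{n+1}$ is defined, and
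$$k_{n+1}\leq n+1+\sum_{j=1}^Mk_{v(j)+1}\leq n+1+4M\leq2(n+1).\qedhere$$
\end{proof}

\subsection{Inverse branches}
Suppose that a cell, labelled $(G_n,w_n)$, has been chosen for each stage $n$. Let $s_n$ and $e_n$ be the increasing affine mappings taking $G_n$ onto its narrow and wide laps, respectively. We define affine mappings $h_n$, $T_n$ and $E_n$, which depend on parameters $(x,\tau)$. Let $h_0=\mathrm{id}$, and
$$T_n=\begin{cases}\mathrm{id}&\text{if $n$ is free},\\
B_{f^j(x)}^{-1}\circ E_v[f^j(x),\tau]&\text{if $n$ is a return},\end{cases}$$
$$h_{n+1}=h_n\circ s_n\circ T_n,\qquad E_n=h_n\circ e_n\circ T_n.$$
Parameters are shown in square brackets when necessary. The $h_n$ will be the inverse branches along the guiding orbit. The branch $E_n$ follows that orbit up to stage $n$ and then leaves it through the wide lap.

The following facts are immediate by induction.
\begin{itemize}
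\item $h_n$ and $T_n$ involve only the cells of the stages before $n$.
\item Each of $h_n$ and $E_{n-1}$ is a composition of $k_n$ inverse laps of $\phi$ and of the mappings $B_{f^i(x)}^{-1}$, $1\leq i\leq k_n/q$, each used once.
\item All slopes are independent of $\tau$, and all values are affine in $\tau$.
\item For $n<q-1$, the mappings $h_{n+1}$, $E_n$ and $T_n$ do not depend on $(x,\tau)$.
\end{itemize}
We denote the slope of $h_n$ by $h_n'$. Put
$$R_n=\sigma^{n/2}\ \text{ for }n\geq q-1,\qquad R_n=\infty\ \text{ for }n<q-1.$$
Since $q$ is large, $2r_n\leq R_n$ for all $n$.

\begin{lem}\label{lem:slow}
For any choice of cells, $h_n$ and $T_n$ depend holomorphically on $x$ in the complex disk $|x|\leq R_n$. In this disk:
\begin{enumerate}
\item if $n$ is a return, then $|f^j(x)|\leq2r_v$;
\item $\frac12\leq|h_n'[x]/h_n'[0]|\leq2$;
\item if $\|\hat\tau\|\leq3$, $\|\tau-\hat\tau\|\leq R_n$ and $y\in Y$, then
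$$\big|T_n[x,\tau](y)-T_n[0,\hat\tau](y)\big|\leq10^{-4}\Lambda^{-\eps}.$$
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $n\geq q-1$. Let $M=\lfloor(2n+1)/q\rfloor$, so that $1\leq M\leq3n/q$. At a return we have $j\leq M$ and $k_{v+1}\leq2M$. Thus $h_n$ and $T_n$ involve only the points $f^i(x)$ with $1\leq i\leq2M$. The constants $C_1,C_2>1$ below depend on $m$, but not on $q$ or $n$.

For these $i$ we have $|c_i|>r_{2M}$ and $A(c_i)\geq\Lambda^{-v(i)-1}\geq\Lambda^{-2M}$. Also $|f'|\leq5$ on the disk of radius $3/2$. Hence there is $C_1$ such that $|x|\leq C_1^{-M}$ implies
$$|f^i(x)-c_i|\leq\tfrac12|c_i|,\qquad\Big|\frac{A(f^i(x))}{A(c_i)}-1\Big|\leq\frac1{8M}\qquad(1\leq i\leq2M).$$
For large $q$ we have $R_n<C_1^{-M}$. This proves holomorphy and (1). It also proves (2), because
$$\frac{h_n'[x]}{h_n'[0]}=\prod_{1\leq i\leq k_n/q}\frac{A(c_i)}{A(f^i(x))}.$$

By \eqref{eq:v}, $\prod_{i\leq2M}A(c_i)\geq\Lambda^{-4M}$, and each factor is at most $1$. The mapping $T_n$ contains at most $2M$ inverse laps, taken from a finite list. So $|T_n[x,\tau](y)|\leq C_2^M$ whenever $|x|\leq C_1^{-M}$, $\|\tau\|\leq4$ and $y\in Y$. By the Schwarz lemma in $x$ and the affine dependence on $\tau$, the difference in (3) is at most
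$$C_2^M\big(2C_1^M|x|+\|\tau-\hat\tau\|\big)\leq3(C_1C_2)^{3n/q}\sigma^{n/2}.$$
This tends to zero as $q\to\infty$, uniformly in $n\geq q-1$.
\end{proof}

\section{The choice of the parameter}\label{sec:parameter}

\subsection{The inductive construction}
Let $\gamma_n(x,\tau)=h_n[x,\tau](1)$. We choose $\tau$ so that its graph has high order contact with these curves at $x=0$.

\begin{prop}\label{prop:main}
There are a choice of cells and $\tau_*\in\mathcal P$, with $\tau_*(I)\subset[\frac12,\frac52]$, such that the following holds. If $n\geq0$, $x\in I$, $|x|\leq R_n$ and $\|\tau-\tau_*\|\leq R_n/2$, then
\begin{enumerate}
\item[(a)] $\frac12\Lambda^{-n}\leq h_n'\leq4\Lambda^{-n}$;
\item[(b)] $T_n(Y)\subset G_n$;
\item[(c)] $|\gamma_{n+1}(x,\tau)-\gamma_{n+1}(x,\tau_*)|\leq\frac12\|\tau-\tau_*\|$;
\item[(d)] $|\tau_*(x)-\gamma_{n+1}(x,\tau_*)|\leq9m\Lambda^{-n-1}$, provided that $x\in J_n$.
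\end{enumerate}
\end{prop}

\begin{proof}
Let $\Jet$ denote the Taylor polynomial of degree $m-1$ at $x=0$, and put $\delta_i=\gamma_{i+1}-\gamma_i$. We take $q$ so large that
\begin{equation}\label{eq:eta}
\eta:=\sum_{i\geq q-1}4m\Lambda^{-i/2}\leq\tfrac14\qquad\text{and}\qquad\eta\,r_n^m\leq\Lambda^{-n-1}\ \text{ for all }n.
\end{equation}
This is possible because $r_n^m\Lambda^n$ is bounded.

Start with $\tau_0=1$. Suppose that we have chosen the cells of the stages $i<n$ and polynomials $\tau_0,\dots,\tau_n\in\mathcal P$ with the following properties.
\begin{enumerate}
\item[(H1)] For $i\leq n$, we have $\Lambda^{-i}\leq h_i'[0]\leq2\Lambda^{-i}$.
\item[(H2)] For $i<n$, the interval $T=[t_1,t_2]=T_i[0,\tau_i](Y)$ satisfies
$$[t_1/\kappa,\kappa t_2]\subset G_i,\qquad|T|\geq t_2/128,\qquad|G_i|\leq2|T|.$$
\item[(H3)] For $i\leq n$, we have $\tau_i=\Jet\gamma_i(\cdot,\tau_i)$. This is a constant in $Y$ if $i\leq q-1$. For $q-1\leq i<n$, we have $\|\tau_{i+1}-\tau_i\|\leq8m\Lambda^{-i/2}R_i$.
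\end{enumerate}
By (H3) and \eqref{eq:eta}, $\|\tau_i\|\leq3$ and $\|\tau_n-\tau_i\|\leq R_i/2$ for all $i\leq n$.

For $i<n$, let $U_i$ be the set of $(x,\tau)\in\mathbb C\times\mathcal P$ with $|x|\leq R_i$ and $\|\tau-\tau_i\|\leq R_i$. In (H2), the interval $T$ has length at least $\Lambda^{-\eps}/128$, and its distance from $\partial G_i$ is at least $\Lambda^{-\eps}/1001$. So Lemma~\ref{lem:slow} shows that at the points of $U_i$ with $x$ real,
\begin{equation}\label{eq:stable}
T_i(Y)\subset G_i,\qquad|T_i(Y)|\geq\tfrac14|G_i|,\qquad\tfrac12\Lambda^{-i}\leq h_i'\leq4\Lambda^{-i}.
\end{equation}
At every point of $U_i$, the value $T_i(1)$ is within $|G_i|$ of $G_i$, so $s_iT_i(1)$ is within $w_i$ of the narrow lap. Hence
\begin{equation}\label{eq:delta}
|\delta_i|=|h_i'|\,|s_iT_i(1)-1|\leq4\Lambda^{-i}\qquad\text{on }U_i.
\end{equation}

\claim{Claim 1.} If $0\leq l<n$ and $x\in J_l$, then $|\tau_n(x)-\gamma_{l+1}(x,\tau_n)|\leq9m\Lambda^{-l-1}$.

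\claim{Proof of Claim 1.} Evaluate everything at $\tau=\tau_n$. By (H3),
$$\tau_n(x)-\gamma_{l+1}(x)=\sum_{l<i<n}\Jet\delta_i(x)-\sum_{i\leq l}\big(\delta_i(x)-\Jet\delta_i(x)\big).$$
For $i<q-1$ the function $\delta_i$ is constant, so it equals its jet. For $i\geq q-1$ we have $R_i^{-m}=\Lambda^{i/2}$, and the Cauchy estimates applied to \eqref{eq:delta} give
\begin{align*}
|\Jet\delta_i(x)|&\leq4m\big(\Lambda^{-i}+\Lambda^{-i/2}|x|^m\big)&&\text{for all }x,\\
|\delta_i(x)-\Jet\delta_i(x)|&\leq8\Lambda^{-i/2}|x|^m&&\text{for }|x|\leq R_i/2.
\end{align*}
The second estimate applies when $i\leq l$, since then $|x|\leq r_i\leq R_i/2$. The total is at most $8m\Lambda^{-l-1}+\eta\,r_l^m$, and the claim follows from \eqref{eq:eta}. \checkmark

\claim{Claim 2.} The cell of stage $n$ can be chosen so that (H1) and (H2) hold with $n+1$ in place of $n$.

\claim{Proof of Claim 2.} The interval $T=[t_1,t_2]=T_n[0,\tau_n](Y)$ is already determined. We first check that
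\begin{equation}\label{eq:target}
[t_1/\kappa^2,\kappa^2t_2]\subset[\Lambda^{-\eps},\Lambda^a]\qquad\text{and}\qquad|T|\geq t_2/128.
\end{equation}
If $n$ is free, then $T=Y$ and this is clear. If $n$ is a return, then $(c_j,\tau_n)\in U_v$. For these parameters and $y\in Y$,
$$E_v(y)-\gamma_{v+1}=h_v'\cdot\big(e_vT_v(y)-s_vT_v(1)\big).$$
By \eqref{eq:stable}, the two points on the right lie in the wide and narrow laps of one cell. Their difference is therefore between $\ell/2-4/\Lambda$ and $3\ell/4$. Claim 1, \eqref{eq:stable} and \eqref{eq:m} now give
$$E_v(Y)-\tau_n(c_j)\subset\big[\tfrac15\ell\Lambda^{-v},\,4\ell\Lambda^{-v}\big],\qquad|E_v(Y)|\geq\tfrac12\Lambda^{-v}\cdot\tfrac{\ell}{16}.$$
We obtain $T$ on dividing by $A(c_j)\in[\Lambda^{-v-a},\Lambda^{-v}]$. So $T\subset[\ell/5,4\ell\Lambda^a]$ and $|T|\geq t_2/128$. With \eqref{eq:m}, this proves \eqref{eq:target}.

Let $G_n$ be the smallest grid interval containing $[t_1/\kappa,\kappa t_2]$. It exists by \eqref{eq:target}, and
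$$|G_n|\leq|T|+2(\kappa^2-1)t_2\leq2|T|.$$
Finally, $h_{n+1}'[0]=w_n\,h_n'[0]\,|T|/|G_n|$, and the factor multiplying $w_n$ lies between $\frac12\Lambda^{-n}$ and $2\Lambda^{-n}$. So one of the two values of $w_n$ gives (H1). \checkmark

\medskip
Now \eqref{eq:stable} and \eqref{eq:delta} hold for $i=n$ as well.

\claim{Claim 3.} There is $\tau_{n+1}$ such that (H3) holds with $n+1$ in place of $n$.

\claim{Proof of Claim 3.} If $n<q-1$, take the constant $\gamma_{n+1}$, which lies in $Y$. Otherwise consider the affine mapping
$$\Theta\colon\mathcal P\to\mathcal P,\qquad\Theta(\tau)=\Jet\gamma_{n+1}(\cdot,\tau)=1+\sum_{i\leq n}\Jet\delta_i(\cdot,\tau).$$
The terms with $i<q-1$ are constant. For $i\geq q-1$ and $\|\tau-\tau_i\|\leq R_i$, the Cauchy estimates give
$$\|\Jet\delta_i(\cdot,\tau)\|\leq4m\Lambda^{-i}R_i^{1-m}=4m\Lambda^{-i/2}R_i.$$
If an affine mapping is bounded by $C$ on a ball of radius $R$, then its linear part has norm at most $C/R$. Hence the linear part of $\Theta$ has norm at most $\eta\leq\frac14$. Its fixed point $\tau_{n+1}$ satisfies
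$$\|\tau_{n+1}-\tau_n\|\leq2\|\Theta(\tau_n)-\tau_n\|=2\|\Jet\delta_n(\cdot,\tau_n)\|\leq8m\Lambda^{-n/2}R_n.\quad\checkmark$$

This completes the induction. The $\tau_n$ converge to some $\tau_*$, and $\|\tau_*-\tau_n\|\leq R_n/2$ for all $n$. Taking $n=q-1$ gives $\tau_*(I)\subset[\frac12,\frac52]$. The parameters in the statement belong to $U_n$, so (a) and (b) follow from \eqref{eq:stable}. By \eqref{eq:delta}, the linear part of $\gamma_{n+1}(x,\cdot)$ has norm at most $\sum_{i\geq q-1}4\Lambda^{-i}/R_i\leq\eta$, which gives (c). Letting $n\to\infty$ in Claim 1 gives (d).
\end{proof}

\subsection{Surviving and trapped orbits}
From now on the cells are those of Proposition~\ref{prop:main}. The next lemma shows that our affine mappings describe actual orbits.

\begin{lem}\label{lem:follow}
Let $x\in I$, $|x|\leq R_n$ and $\|\tau-\tau_*\|\leq R_n/2$. Let $y\in Y$, and choose $\omega_i\in\{s_i,e_i\}$ for $0\leq i\leq n$. Then the slow orbit over $x$ of
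$$z=\omega_0T_0\,\omega_1T_1\cdots\omega_nT_n(y)$$
satisfies $z_{k_i}=\omega_iT_i\cdots\omega_nT_n(y)$ for $i\leq n$, and $z_{k_{n+1}}=y$.
\end{lem}

\begin{proof}
We use induction on $n$. By Proposition~\ref{prop:main}(b), the point $\omega_nT_n(y)$ lies in the lap $\omega_n(G_n)\subset Y$. The case $n-1$ (or, if $n=0$, the definition of $z$) gives the assertions for $i\leq n$. In particular $\phi(z_{k_n})=T_n(y)$. If $n$ is free, we are done.

If $n$ is a return, then
$$z_{jq}=B_{f^j(x)}(T_n(y))=E_v[f^j(x),\tau](y).$$
By Lemma~\ref{lem:slow}(1), $|f^j(x)|\leq2r_v\leq R_v$. Since $v<n$ and $E_v=s_0T_0\cdots s_{v-1}T_{v-1}e_vT_v$, we can apply the inductive hypothesis over $f^j(x)$. It gives $z_{jq+k_{v+1}}=y$.
\end{proof}

\begin{lem}\label{lem:trap}
Let $x\in J_n$ and $\|\tau-\tau_*\|\leq R_n/2$. Suppose that
$$\Lambda^{-n-1+\eps}\leq z-\gamma_{n+1}(x,\tau)\leq\Lambda^{-n-\eps}.$$
Then the slow orbit of $z$ over $x$ satisfies $z_{k_n}\in Z$ and $|dz_{k_n}/dz|\leq2\Lambda^n$.
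\end{lem}

\begin{proof}
Let $\zeta$ be the left endpoint of the cell of stage $n$, and put
$$y=h_n^{-1}(z)=s_nT_n(1)+(z-\gamma_{n+1})/h_n'.$$
By Proposition~\ref{prop:main}(a) and (b),
$$w_n+\tfrac14\Lambda^{\eps-1}\leq y-\zeta\leq2w_n+2\Lambda^{-\eps}.$$
So, by \eqref{eq:m}, $y$ is an interior point of the gap of this cell. By Lemma~\ref{lem:follow}, the mapping $z\mapsto z_{k_n}$ agrees with $h_n^{-1}$ on $h_n(Y)$. Both assertions follow.
\end{proof}

\section{Entropy and periods}\label{sec:proofs}

\subsection{Contraction of the fibres}
To treat Theorems~\ref{thm:A} and \ref{thm:B} together, let $N$ be a positive integer or $\infty$, and put
$$d=\Lambda^{-N-1/2},\qquad\tau=\tau_*+d,$$
where $d=0$ if $N=\infty$. Then $\tau(I)\subset[\frac12,3]$, and $d\leq R_n/2$ for every integer $n\leq N$. Write $F_\tau^j(x,y)=(f^j(x),g_j(x,y))$.

\begin{prop}\label{prop:contract}
Let $x_0\in X$. If $N=\infty$, assume that $x_0$ is periodic. Then $\partial_yg_j(x_0,y)\to0$ as $j\to\infty$, for every $y\in L$.
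\end{prop}

\begin{proof}
Call a point of $X$ a \emph{gate} if it is one of the $p_i$, or if $N<\infty$ and it lies in $J_{N+1}$. The orbit of $x_0$ contains a gate.

\claim{Claim.} Let $x$ be on the orbit of $x_0$, and let $n$ be the minimum of $N$ and the level of $x$. Let $u\in[\phi_-,\phi_+]$, and suppose that either $x$ is a gate or $u\leq2\phi_-$. Then the slow orbit of $z=B_x(u)$ over $x$ satisfies $z_{k_n}\in Z$ and $|dz_{k_n}/du|\leq2$.

\claim{Proof of Claim.} By Proposition~\ref{prop:main}(c) and (d),
$$z-\gamma_{n+1}(x,\tau)=A(x)u+d'+\theta,\qquad\tfrac12d\leq d'\leq\tfrac32d,\qquad|\theta|\leq9m\Lambda^{-n-1}.$$
By \eqref{eq:A} we have $A(x)\leq\Lambda^{-n}$. Moreover $A(x)u\leq2\Lambda^{-n-2\eps}$ in each of the possible cases:
\begin{itemize}
\item if $u\leq2\phi_-$, this is immediate;
\item if $x=p_i$, then $i\geq n$ and $A(x)\phi_+\leq\Lambda^{-i-3\eps}$;
\item if $x\in J_{N+1}$, then $n=N$ and $A(x)\phi_+\leq\Lambda^{-n-1+a+\eps}\leq\Lambda^{-n-7\eps}$.
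\end{itemize}
In the other direction, $A(x)u+d'\geq\Lambda^{-n-1+2\eps}$. If $n<N$, this holds because $x$ has level $n$, so that $A(x)\geq\Lambda^{-n-1+4\eps}$. If $n=N$, it holds because $d'\geq\frac12\Lambda^{-n-1/2}$ and $\eps\leq\frac18$. Therefore
$$(\Lambda^{2\eps}-9m)\Lambda^{-n-1}\leq z-\gamma_{n+1}(x,\tau)\leq(9m+4)\Lambda^{-n-2\eps}.$$
By \eqref{eq:m}, Lemma~\ref{lem:trap} applies. Since $dz/du=A(x)\leq\Lambda^{-n}$, the claim follows. \checkmark

\medskip
Follow the orbit of $(x_0,y)$ one application of $\phi$ at a time. By the claim, it enters $Z$ after passing over a gate. Suppose that it is in $Z$ at some time. Until the next multiple of $q$, it is acted on by $\phi|_Z$, at least once. Each of these steps multiplies the derivative by at most $\frac14$, and the last one produces a value $u\leq2\phi_-$. By the claim, the orbit is then in $Z$ again after at most $q+k_n$ steps in all, and the derivative over this passage is at most $\frac12$ in absolute value.

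The numbers $n$ that occur are bounded, either by $N$ or by the largest level on the cycle of $x_0$. So the passages have bounded length, and the derivative tends to zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Let $F=F_{\tau_*}$. Every cycle of $F$ lies over some $P_n$. Let $\Pi=g_{2^n}(p_n,\cdot)$ be the return mapping of the fibre over $p_n$. By Proposition~\ref{prop:contract}, every fixed point of $\Pi^k$ has multiplier of absolute value less than one. So the zeros of $\Pi^k-\mathrm{id}$ are isolated, and at each of them this function decreases through zero. Hence there is exactly one zero, for every $k\geq1$. Thus $F$ has exactly one cycle over $P_n$, and its period is $2^n$. The cycle is hyperbolic, since its multipliers are those of $P_n$ and of $\Pi$.

To estimate the entropy, apply Lemma~\ref{lem:follow} over $x=0$, with $y=1$. The $2^n$ choices of $\omega_0,\dots,\omega_{n-1}$ give $2^n$ points in the fibre over $c_1$. Let $z$ and $z'$ come from choices which differ at stage $i$. Then $z_{k_i}$ and $z'_{k_i}$ lie in the two laps of one cell, so they are at least $\ell/4$ apart. For $j=\lfloor k_i/q\rfloor\leq2n/q$ we obtain
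$$|z_{jq}-z'_{jq}|\geq\Delta:=\tfrac14\,\ell\,(\max|\phi'|)^{-q}.$$
So $F$ has $2^n$ orbits which are $\Delta$-separated within time $2n/q$, where $\Delta$ does not depend on $n$. Consequently
$$\htop(F)\geq\frac q2\log2.$$
The construction works for all large $q$, and the theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm:B}}
Fix a finite $N$, and let $\tau=\tau_*+\Lambda^{-N-1/2}$. By Proposition~\ref{prop:contract} and compactness, there are $j_0$ and a neighbourhood $V$ of $X$ such that every point of $V\times L$ satisfies $|\partial_yg_j|<\frac12$ for some $1\leq j\leq j_0$. Every orbit of $f$ eventually remains in $V$, by Theorem~\ref{thm:feig}. Hence every point of $I\times L$ satisfies $|\partial_yg_j|<\frac12$ for some $j$. By compactness these times $j$ can be taken bounded. The chain rule then gives a single $j_1$ with
$$|\partial_yg_{j_1}|<\tfrac12\qquad\text{on }I\times L.$$

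This inequality persists when $f$ is replaced by $f_\mu$ with $\mu$ close to $\mu_\infty$. Choose such a $\mu$ within $1/N$ of $\mu_\infty$, among the superattracting parameters of the cascade. Then $f_\mu$ has zero entropy and finitely many cycles, all hyperbolic. An iterate of the new triangular mapping contracts every fibre. So there is exactly one cycle over each cycle of $f_\mu$, it is hyperbolic, and every fibre has zero entropy. By Bowen's inequality \cite[Theorem 17]{Bo}, the entropy of a triangular mapping is at most the entropy of its base plus the supremum of the entropies of its fibres. It is therefore zero. Now let $N\to\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:C}}
Here we use the extra variable to record a Birkhoff sum which is bounded on $K$ but drifts along every cycle.

Let $\nu$ be an invariant probability measure on $K$. For $t>1$ put
$$\rho=\exp\int\log(t+x)\,d\nu(x),\qquad\beta(x)=\log\frac{t+x}{\rho},\qquad S_n(t)=\sum_{x\in P_n}\beta(x).$$

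\claim{Claim.} There is $t>1$ such that $S_n(t)\neq0$ for all $n$, and $\big|\sum_{i<j}\beta(c_i)\big|\leq\log2$ for all $j$.

\claim{Proof of Claim.} The function $S_n$ is analytic on $(1,\infty)$. If it vanished identically, its expansion at infinity would show that $\nu$ has the same moments as the uniform measure on $P_n$. This is impossible, so the first condition excludes only countably many $t$.

The second condition is an estimate of Denjoy--Koksma type. Each interval $f^i(J_n)$, $0\leq i<2^n$, has measure $2^{-n}$, and an orbit segment of length $2^n$ in $K$ visits each of them once. We have $\int\beta\,d\nu=0$ and $|\beta'|\leq1/(t-1)$. So the sum of $\beta$ along such a segment is at most $\Sigma_n/(t-1)$ in absolute value, where $\Sigma_n$ is the total length of these intervals. Any orbit segment splits into segments whose lengths are distinct powers of two. Since $\sum_n\Sigma_n<\infty$ by Theorem~\ref{thm:feig}, the second condition holds for all large $t$. \checkmark

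\medskip
Let $Q(y)=4y(1-y)$ and $k\geq3$. Define a self-mapping of $I\times[0,1]^2$ by
$$\Phi(x,u,y)=\Big(f(x),\ \frac{(t+x)u}{\rho(1-u)+(t+x)u},\ Q(u)\,Q^k(y)\Big).$$
The denominator is positive on the cube. The second component multiplies $u/(1-u)$ by $e^{\beta(x)}$. Since $S_n(t)\neq0$, every periodic point has $u\in\{0,1\}$, and therefore $y=0$. So the cycles of $\Phi$ are $P_n\times\{(0,0)\}$ and $P_n\times\{(1,0)\}$, and $\Phi$ is of type $2^\infty$.

By the claim, every orbit starting with $x=0$ and $u=\frac12$ keeps $u\in[\frac13,\frac23]$, so $Q(u)\geq\frac89$ along it. The interval $[0,\frac12]$ contains $2^{k-2}$ pairwise disjoint closed intervals, each of which $Q^k$ maps onto $[0,1]$. At every step, the third component of $\Phi$ maps each of them over $[0,\frac12]$. Hence every itinerary through these intervals is realized by some point $(0,\frac12,y)$, and $\htop(\Phi)\geq(k-2)\log2$. \qed

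\medskip
\noindent\textit{Remark.} The first two components of $\Phi$ form a real-analytic triangular mapping of the square. It has a minimal set in $K\times[\frac13,\frac23]$, at a positive distance from all periodic points. So the theorem of Coven and Hedlund \cite{CH}, that recurrent points of an interval mapping are limits of periodic points, fails for analytic triangular mappings already in dimension two.

\medskip
\noindent\textit{Remark on Section~\ref{sec:parameter}.} The branch $E_n$ contains a wide lap and, at a return, the branch $E_v$. That branch contains another wide lap, and so on. These chains can be arbitrarily long, and each lap in a chain acts on an interval comparable to itself. Our laps are affine, so they contribute no distortion. For an analytic $\phi$ each would contribute a definite amount, and we do not know how to keep the total bounded.

\end{document}
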